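\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\XX}{\mathcal X_+}
\newcommand{\RR}{\mathcal R_\mu}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\|#1\|_\mu}
\newcommand{\supt}{\sup_{0\le t\le T}}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}

\title{A short proof, and a correction, of the law of large numbers for
Markov population processes with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Barbour and Luczak approximates a Markov population process
with countably many types by a deterministic path, with an error
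$O(\sqrt{\log N/N})$ in a weighted $\ell_1$ norm, outside an event of
probability $O(\log N/N)$. We give a short proof, based on one exit time,
integration by parts and Jensen's inequality. The theorem cannot be proved
exactly as stated: a pure immigration process satisfies its hypotheses and
violates its probability bound. We prove it, with the better probability
$O(1/N)$, whenever two of its moment exponents satisfy $r(\zeta)\ge2r_\mu$,
as they do in the original examples. For every other pair of exponents there
is a counterexample. Under the original hypotheses alone, we obtain the
probability $O(1/\log N)$, and a necessary and sufficient condition for the
original bound.
\end{abstract}

\noindent
{\it Keywords:} Markov population processes, countably many types, law of
large numbers, stochastic convolution\\
{\it AMS subject classification:} 60J27, 60B12, 92D30

\section{Introduction}\label{intro}

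A host carrying parasites, or a habitat patch occupied by animals, is
conveniently classified by the number of its occupants. Any ceiling on this
number would be artificial. Models such as those of Kretzschmar (1993) and
Arrigoni (2003) therefore have infinitely many types, with rates that grow
with the type. One would still like to know how closely such a process
follows a deterministic path when the population size $N$ is large.

For finitely many types, convergence was proved by Kurtz (1970), and Darling
\& Norris (2008) explain how martingale inequalities and Gronwall's lemma
give explicit bounds. Eibeck \& Wagner (2003) allowed infinitely many types,
without rates of convergence, and Barbour \& Luczak (2008) obtained a rate
for a class of epidemic models by coupling. The general quantitative result
is Theorem~4.7 of Barbour \& Luczak (2012a), which we call [BL] and cite in
its arXiv version. It is an input to Barbour \& Luczak (2012b, 2015), and we
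know of no proof other than the original one. Here we give a simpler proof,
and correct the statement.

We keep the setting of [BL]. Let $\XX$ be the set of finitely supported
sequences $X=(X^k,\,k\ge0)$ of non-negative integers. The process $X_N$
starts from a given point of $\XX$ and has transitions
\[
  X\ \to\ X+J\quad\text{at rate}\quad N\alpha_J(N^{-1}X),
  \qquad J\in\JJ\subset\mathbb Z^{\mathbb Z_+},
\]
where transitions that would leave $\XX$ have rate zero. We assume throughout
that, for all $J\in\JJ$ and all finitely supported $\xi\ge0$,
\begin{equation}\label{basic}
  \sum_k|J^k|\le J_*,\qquad \sum_J\alpha_J(\xi)<\infty,\qquad
  F_0(\xi):=\sum_JJ\alpha_J(\xi)=A\xi+F(\xi).
\end{equation}
The matrix $A$ determines a semigroup $R$, and $F$ is locally Lipschitz, in a
norm $\nm\xi:=\sum_k\mu(k)|\xi^k|$. The process $x_N:=N^{-1}X_N$ is compared
with the solution of
\begin{equation}\label{mild}
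  x(t)=R(t)x(0)+\int_0^tR(t-s)F(x(s))\,ds.
\end{equation}
Write
\[
  \eps_N:=\sqrt{N^{-1}\log N},\qquad \delta_N:=\nm{x_N(0)-x(0)}.
\]
When $\delta_N=O(\eps_N)$, the theorem of [BL] asserts that, for some $c$,
\begin{equation}\label{claim}
  \pr\Bigl[\supt\nm{x_N(t)-x(t)}>c\eps_N\Bigr]=O(N^{-1}\log N).
\end{equation}
Its hypotheses involve a size function $\nu$ on the types, and two exponents.
The weight $\mu$ is $O(\nu^{r_\mu})$, and the jump rates are controlled by
the empirical $\nu$-moment of order $r(\zeta)$.

\emph{These hypotheses do not imply \eqref{claim}.} In
Section~\ref{counter} they all hold, yet the probability is at least of order
$(\log N)^{-7}$. The error is in the proof of [BL, Lemma~4.5(2)], where the
rate of jumps into rare types is taken to be a sum of the $\alpha_J$ rather
than of the $N\alpha_J$. With the factor $N$ restored, the bound on the
expected number of such jumps is of order $\log N$.

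Our main result, Theorem~\ref{main}, has the hypotheses and the error bound
of [BL], including the dependence on $\delta_N$. With its corollary, it shows
the following.
\begin{itemize}
\item If $r(\zeta)\ge2r_\mu$, the whole conclusion of [BL] holds, with the
exceptional probability reduced to $O(N^{-1})$.
\item In every case $x$ exists for all time, and the error bound holds
outside an event of probability $O(1/\log N)$.
\item Whether \eqref{claim} holds is decided entirely by the types with
$\mu(k)>1/\eps_N$.
\end{itemize}

The framework is that of [BL]. From there we take the construction of $R$,
the comparison of \eqref{mild} with a stochastic version of itself, the
weights $\zeta$ and their cut-off, and the idea of deducing global existence
from the approximation. We use none of the results of [BL], and three steps
become much shorter. The four successive a priori estimates are replaced by
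one lemma about one exit time (Section~\ref{apriori}). The induction over
jumps and the Fubini argument are replaced by one integration by parts
(Section~\ref{semigroup}). The coordinatewise tail bounds, the count of the
coordinates and the union bound are replaced by one maximal inequality for an
average over the coordinates (Section~\ref{approx}). This last step is the
familiar convexity argument behind the triangle inequality for Orlicz norms,
and setting the large jumps aside is in the spirit of Fuk \& Nagaev (1971).
Examples follow in Section~\ref{examples}.

\section{A priori bounds}\label{apriori}

Fix $\nu\colon\mathbb Z_+\to[1,\infty)$ with $\nu(k)\to\infty$, and put
$S_l(\xi):=\sum_k\nu(k)^l\xi^k$. For a function $f$ on $\JJ$, write
\[
  \alpha[f](\xi):=\sum_J\alpha_J(\xi)f(J),
\]
and set $U_l:=\alpha[S_l]$ and $V_l:=\alpha[S_l^2]$.

\begin{assumption}\label{moments}
There are $1\le r\le\rho$ and $\kappa<\infty$ such that, on $N^{-1}\XX$ for
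every $N$, the sums $U_0,U_1,U_r,U_\rho$ converge absolutely, and
\begin{align*}
  U_l&\le\kappa(1+S_l), && l=0,1;\\
  U_l&\le\kappa(1+S_0)(1+S_l), && l=r,\rho;\\
  V_l&\le\kappa(1+S_\rho), && l=0,r.
\end{align*}
\end{assumption}

This follows from [BL, Assumption~2.1] with $r=r(\zeta)$ and
$\rho=\max\{r,p(r),r_\mu\}$, in the notation used there. (As in the proof of
[BL, Theorem~2.4], it is understood that $r^{(2)}_{\max}\le r^{(1)}_{\max}$.)
Taking $r_\mu$ as small as possible, $\rho$ is at most the order
$\rho(\zeta,\mu)$ of the initial moment required in [BL].

We need three standard facts about Markov chains; see, for example, the
appendix of Darling \& Norris (2008). Let $\tau$ be the exit time of $x_N$
from a finite set on which $\alpha[|f|]$ is finite. The jump rate is bounded
before $\tau$, and
\[
  M_f(t):=\sum_{s\le t\wedge\tau}f(\Delta X_N(s))
          -N\int_0^{t\wedge\tau}\alpha[f](x_N(s))\,ds
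\]
is a martingale, the sum being over jump times. Furthermore,
\begin{gather}
  \E M_f(t)^2=N\,\E\int_0^{t\wedge\tau}\alpha[f^2](x_N(s))\,ds,\label{var}\\
  \E\exp\Bigl\{M_f(t)-N\int_0^{t\wedge\tau}\alpha[e^f-1-f](x_N(s))\,ds\Bigr\}
  \le1,\label{expmg}
\end{gather}
the first when its right side is finite, and the second when $f$ is bounded.

Given $T$ and $C_*$, define $C_0:=(C_*+2)e^{\kappa T}$,
$C_1:=(C_*+2)e^{\kappa(1+C_0)T}$ and
\[
  G_N:=\{\xi\in N^{-1}\XX\colon\ S_0(\xi)\le C_0,\ S_r(\xi)\le C_1\}.
\]
This set is finite, because $\nu(k)\to\infty$. From now on, $\tau$ is the
exit time of $x_N$ from $G_N$.

\begin{lemma}\label{exit}
If Assumption~\ref{moments} holds and $S_\rho(x_N(0))\le C_*$, then
\[
  1+\E S_\rho(x_N(t\wedge\tau))\le C_1\quad(t\le T),\qquad
  \pr[\tau\le T]\le2\kappa C_1T/N.
\]
\end{lemma}

\begin{proof}
For $l=0,r,\rho$ we have
\begin{equation}\label{dynkin}
  S_l(x_N(t\wedge\tau))=S_l(x_N(0))+\int_0^{t\wedge\tau}U_l(x_N(s))\,ds
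   +N^{-1}M_{S_l}(t).
\end{equation}
On $G_N$, $U_l\le\kappa(1+C_0)(1+S_l)$ for $l=r,\rho$. Taking expectations
with $l=\rho$ and applying Gronwall's inequality gives the first claim.

By \eqref{var}, it follows that $\E M_{S_l}(T)^2\le N\kappa C_1T$ for
$l=0,r$. By Doob's inequality, both martingales are at most $N$ throughout
$[0,T]$, outside an event of probability at most $2\kappa C_1T/N$. When they
are, Gronwall's inequality applied pathwise to \eqref{dynkin} gives
$1+S_0\le C_0$ and $1+S_r\le C_1$ at the point $x_N(T\wedge\tau)$. This point
is then in $G_N$, so that $\tau>T$.
\end{proof}

The same first moment argument, with $l=1$ and the exit time from
$\{S_1\le C\}$, shows that this finite set is left by time $T$ with
probability $O(1/C)$. Hence $X_N$ does not explode.

\section{Semigroup properties}\label{semigroup}

Suppose that, for some weights $\mu(k)\ge1$ and some $w\ge0$,
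\begin{equation}\label{A}
  A_{jk}\ge0\quad(j\ne k),\qquad \sum_j\mu(j)A_{jk}\le w\mu(k)\quad(k\ge0).
\end{equation}
Let $\RR$ be the Banach space of real sequences with $\nm\xi<\infty$, and let
$e^{(k)}$ be its coordinate vectors. With $h(k):=\mu(k)(1+|A_{kk}|)$,
\eqref{A} gives
\begin{equation}\label{column}
  \nm{Ae^{(k)}}\le\mu(k)(w+2|A_{kk}|)\le(w+2)h(k).
\end{equation}

The matrix $Q_{kj}:=\mu(j)A_{jk}/\mu(k)-w\mathbf 1_{\{j=k\}}$ is non-negative
off the diagonal and has non-positive row sums. Its minimal transition
function $P$ is a substochastic semigroup, whose entries are continuous and
satisfy the backward equation $P'=QP$, $P(0)=I$ (Reuter 1957). As in [BL],
define
\[
  R_{jk}(t):=e^{wt}\mu(k)P_{kj}(t)/\mu(j).
\]
The isometry $\xi\mapsto(\mu(k)\xi^k)_k$ from $\RR$ to $\ell_1$ turns $R(t)$
into right multiplication by $e^{wt}P(t)$. Also
$\|vP(t)-v\|_1\le2\sum_k|v_k|(1-P_{kk}(t))\to0$ as $t\to0$, for
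$v\in\ell_1$. Thus $R$ is a strongly continuous semigroup on $\RR$, and
\begin{equation}\label{R}
  \nm{R(t)\xi}\le e^{wt}\nm\xi,\qquad
  R(t)e^{(k)}=e^{(k)}+\int_0^tR(s)Ae^{(k)}\,ds.
\end{equation}
Componentwise, the second formula is the backward equation. It holds in $\RR$
because the integrand is continuous there, by \eqref{column}.

Let $\TV$ denote total variation on $[0,T]$. For a right continuous path $y$
with $\sum_k\mu(k)\TV(y^k)<\infty$, define the Stieltjes convolution
\[
  (R*y)(t):=\sum_k\int_{(0,t]}R(t-s)e^{(k)}\,dy^k(s),\qquad t\le T.
\]

\begin{lemma}\label{convolution}
For any such path,
\begin{equation}\label{tv}
  \nm{(R*y)(t)}\le e^{wT}\sum_k\mu(k)\TV(y^k).
\end{equation}
If all but finitely many of the $y^k$ vanish on $[0,T]$, then
\begin{equation}\label{parts}
  (R*y)(t)=y(t)-R(t)y(0)+\int_0^tR(t-s)Ay(s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The first part of \eqref{R} gives \eqref{tv}. By the second,
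$s\mapsto R(t-s)e^{(k)}$ has the continuous derivative $-R(t-s)Ae^{(k)}$.
Integrating by parts and adding over $k$ gives \eqref{parts}.
\end{proof}

\section{Main approximation}\label{approx}

We assume that $F$ maps $\RR$ into itself and that, for each $z>0$,
\begin{equation}\label{lip}
  \nm{F(\xi)-F(\eta)}\le K(\mu,F;z)\nm{\xi-\eta}
  \quad\text{if }\nm\xi,\nm\eta\le z.
\end{equation}
(If $F$ is given only for $\xi\ge0$, extend it by $F(\xi):=F(\xi_+)$.) For
$x(0)\in\RR$, equation \eqref{mild} then has a unique continuous solution on
a maximal interval $[0,t_{\max})$, and this solution is unbounded if
$t_{\max}<\infty$ (Pazy 1983, Chapter~6, Theorem~1.4). The remaining
hypothesis is [BL, Assumption~4.2], with $\kappa$ enlarged if necessary.

\begin{assumption}\label{zeta}
We have $\mu\le\kappa\nu^\rho$. There are weights $\zeta(k)\ge1$ and a
constant $b\ge1$ such that, for all $N$ and all $\xi\in N^{-1}\XX$,
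\[
  \sum_J\alpha_J(\xi)\sum_k\zeta(k)|J^k|\le\kappa(1+S_r(\xi))^b,
  \qquad Z:=\sum_k\frac{h(k)}{\sqrt{\zeta(k)}}<\infty.
\]
\end{assumption}

Multiplying $\zeta$ and $\kappa$ by $Z^2$, we may suppose that $Z=1$. Then
\[
  p_k:=h(k)/\sqrt{\zeta(k)}
\]
defines a probability distribution. In particular, $\mu\le h\le\sqrt\zeta$
and $\zeta(k)\to\infty$.

Fix $T$ and $C_*$, and suppose that $N\ge2$ and $S_\rho(x_N(0))\le C_*$. We
write $\eps:=\eps_N$, and in the next two lemmas $c$ depends only on $T$,
$C_*$ and the model. With $a:=\kappa(1+C_1)^b$, we have
\begin{equation}\label{flow}
  \sum_J\alpha_J(\xi)\sum_k\zeta(k)|J^k|\le a,\qquad\xi\in G_N.
\end{equation}
Define
\[
  m(t):=x_N(t\wedge\tau)-x_N(0)-\int_0^{t\wedge\tau}F_0(x_N(s))\,ds.
\]
On $\{\tau>T\}$, we can apply \eqref{parts} to $y=x_N$. Subtracting
$\int_0^tR(t-s)F_0(x_N(s))\,ds$ from both sides cancels the term containing
$A$, and leaves
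\begin{equation}\label{rep}
  x_N(t)=R(t)x_N(0)+\int_0^tR(t-s)F(x_N(s))\,ds+(R*m)(t).
\end{equation}

To bound $R*m$, partition the types into
\[
  \KK_1:=\{\sqrt\zeta\le1/\eps\},\qquad
  \KK_2:=\{\mu\le1/\eps<\sqrt\zeta\},\qquad
  \KK_3:=\{\mu>1/\eps\},
\]
and let $\pi_i$ be the projection on the coordinates in $\KK_i$. The set
$\KK_1$ is finite. Outside it, $\mu\le\sqrt\zeta\le\eps\zeta$, so that
\begin{equation}\label{rare}
  \sum_J\alpha_J(\xi)\sum_{k\notin\KK_1}\mu(k)|J^k|\le a\eps,
  \qquad\xi\in G_N.
\end{equation}
One maximal inequality deals with all the types in $\KK_1$ and $\KK_2$.

\begin{lemma}\label{light}
There is an event $B_N$ with $\pr[B_N^c]\le2/N$ such that, on
$B_N\cap\{\tau>T\}$,
\[
  \supt\nm{(R*\pi_im)(t)}\le c\eps,\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
Define
\[
  f_k(J):=\eps\sqrt{\zeta(k)}\,J^k\,\mathbf 1_{\{k\in\KK_1\}},\qquad
  g(J):=\eps\sum_{k\in\KK_2}\mu(k)|J^k|.
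\]
If $f$ is any of these functions, then $|f|\le J_*$, and
$\alpha[f^2]\le J_*a\eps^2$ on $G_N$, by \eqref{flow} or \eqref{rare}. Now
$e^y-1-y\le e^{J_*}y^2$ for $|y|\le J_*$, and $N\eps^2=\log N$. Hence
\eqref{expmg}, applied to $f$ and $-f$, gives
\[
  \E e^{|M_f(T)|}\le2N^\gamma,\qquad\gamma:=e^{J_*}J_*aT.
\]
The convex combination
\[
  W(t):=\tfrac12|M_g(t)|+\tfrac12\sum_kp_k|M_{f_k}(t)|
\]
is a submartingale, and $\E e^{W(T)}\le2N^\gamma$ by Jensen's inequality. By
Doob's inequality for $e^W$, the event
\[
  B_N:=\Bigl\{\supt W(t)\le(\gamma+1)\log N\Bigr\}
\]
has probability at least $1-2/N$.

For $k\in\KK_1$, we have $p_kM_{f_k}=N\eps\,h(k)m^k$. Thus, on
$B_N\cap\{\tau>T\}$,
\[
  \sum_{k\in\KK_1}h(k)|m^k(t)|\le\frac{2W(t)}{N\eps}\le2(\gamma+1)\eps,
  \qquad t\le T,
\]
and the case $i=1$ follows from \eqref{parts} and \eqref{column}. On the same
event, adding the variations of the jump part and of the drift, and using
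\eqref{rare},
\[
  \sum_{k\in\KK_2}\mu(k)\TV(m^k)
  \le\frac1{N\eps}\Bigl\{M_g(T)+2N\!\int_0^T\!\alpha[g](x_N(s))\,ds\Bigr\}
  \le2(\gamma+1+aT)\eps.
\]
The case $i=2$ follows from \eqref{tv}.
\end{proof}

The types in $\KK_3$ are handled pathwise, in terms of
\[
  u(t):=\pi_3(x_N(t)-x_N(0)),\qquad H_N:=\supt\nm{u(t)}.
\]

\begin{lemma}\label{heavy}
On $\{\tau>T,\ H_N\le1\}$, we have
$\supt\nm{(R*\pi_3m)(t)}\le c(H_N+\eps)$.
\end{lemma}

\begin{proof}
Let $v\in G_N$ be supported on $\KK_3$, with $\nm v\le1$. By \eqref{A},
$\sum_j\mu(j)(Av)^j\le w\nm v$, and $(Av)^j\ge0$ for $j\notin\KK_3$. Hence
$\nm{Av}\le w\nm v+2\nm{\pi_3Av}$. Since
$Av=F_0(v)-F_0(0)-\{F(v)-F(0)\}$, it follows from \eqref{rare} and
\eqref{lip} that
\[
  \nm{Av}\le\{w+2K(\mu,F;1)\}\nm v+4a\eps.
\]
This applies to $u(t)_+$ and $u(t)_-$, which belong to $G_N$ because they are
points of $N^{-1}\XX$ dominated by $x_N(t)$ and $x_N(0)$ respectively. So
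\eqref{parts} gives $\nm{(R*u)(t)}\le c(H_N+\eps)$. Finally,
$u(t)-\pi_3m(t)=\int_0^t\pi_3F_0(x_N(s))\,ds$, and the convolution of this
path has norm at most $e^{wT}aT\eps$, by \eqref{tv} and \eqref{rare}.
\end{proof}

\begin{theorem}\label{main}
Suppose that \eqref{basic}, \eqref{A}, \eqref{lip} and Assumptions
\ref{moments} and~\ref{zeta} hold, and that $S_\rho(x_N(0))\le C_*$. Let $x$
solve \eqref{mild}, with $x(0)\ge0$ and $S_\rho(x(0))<\infty$. Then
$t_{\max}=\infty$.

For $T>0$, put $\Xi_T:=\supt\nm{x(t)}$ and $k_*:=e^{wT}K(\mu,F;2\Xi_T)$.
Suppose that $\delta_N\le\frac12\Xi_Te^{-(w+k_*)T}$, and write
\[
  P_N(c):=\pr\Bigl[\supt\nm{x_N(t)-x(t)}>
        \bigl(e^{wT}\delta_N+c\eps_N\bigr)e^{k_*T}\Bigr].
\]
Each of the following holds for all large $N$, with constants $c_1,c_2$
depending only on $C_*$, $T$ and the model, and in part~1 on $L$.
\begin{enumerate}
\item For any fixed $L>0$, \ $P_N(c_1)\le c_2/N+\pr[H_N>L\eps_N]$.
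\item If $\sup_k\mu(k)^2/\nu(k)^r<\infty$, and in particular if
$r\ge2r_\mu$, then $P_N(c_1)\le c_2/N$.
\item In all cases, $P_N(c_1)\le c_2/\log N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $T<t_{\max}$ to begin with. We may suppose that $\Xi_T>0$. Otherwise
$x_N(0)=0$ and $F_0(0)=F(0)=0$, so that the state $0$ is absorbing and
$x_N=x$.

For part~1, work on $B_N\cap\{\tau>T\}\cap\{H_N\le L\eps\}$. By Lemmas
\ref{exit} and~\ref{light}, its complement has probability at most
$c_2/N+\pr[H_N>L\eps]$. Once $L\eps\le1$, Lemmas \ref{light}
and~\ref{heavy} give $\supt\nm{(R*m)(t)}\le c_1\eps$. Let
$D(t):=\nm{x_N(t)-x(t)}$ and $\sigma:=T\wedge\inf\{t\colon D(t)>\Xi_T\}$.
Subtracting \eqref{mild} from \eqref{rep},
\[
  D(t)\le e^{wT}\delta_N+c_1\eps+k_*\int_0^tD(s)\,ds,\qquad t\le\sigma.
\]
Hence $D(t)\le(e^{wT}\delta_N+c_1\eps)e^{k_*T}$ for $t\le\sigma$. For large
$N$ this is less than $\Xi_T$, and right continuity then forces $\sigma=T$.

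For part~2, suppose that $\mu^2\le C\nu^r$. For $\xi\in G_N$,
\[
  \nm{\pi_3\xi}\le\eps\sum_k\mu(k)^2\xi^k\le CC_1\eps.
\]
So $H_N\le2CC_1\eps$ on $\{\tau>T\}$, and part~1 and Lemma~\ref{exit} apply.

For part~3, \eqref{var} and \eqref{flow} give
$\E\{m^k(T)^2\}\le J_*aT/(N\zeta(k))$. Since
$\sum_k\mu(k)/\sqrt{\zeta(k)}\le1$, the inequalities of Doob and Minkowski
yield
\begin{equation}\label{L2}
  \E\supt\nm{m(t)}^2\le4J_*aT/N.
\end{equation}
On $\{\tau>T\}$, we have $H_N\le\supt\nm{m(t)}+aT\eps$, by \eqref{rare}. Now
use part~1 with $L=1+aT$, Chebyshev's inequality and Lemma~\ref{exit}.

Finally, suppose that $t_{\max}<\infty$. Take
$X_N^k(0):=\lfloor Nx^k(0)\rfloor$ and $C_*:=S_\rho(x(0))$. Then
$\delta_N\to0$ by dominated convergence, so part~3 shows that
$x_N(t)\to x(t)$ in probability for each $t<t_{\max}$. Lemma~\ref{exit}, with
$T=t_{\max}$, gives $\E\nm{x_N(t\wedge\tau)}\le\kappa C_1$ and
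$\pr[\tau\le t]\to0$. By Fatou's lemma, $\nm{x(t)}\le\kappa C_1$ for all
$t<t_{\max}$, which is a contradiction.
\end{proof}

Theorem~4.7 of [BL] is the assertion that $t_{\max}=\infty$ and
$P_N(c_1)\le c_2N^{-1}\log N$. The next result shows that part~1 yields
\eqref{claim} in every case in which \eqref{claim} is true.

\begin{corollary}\label{iff}
In the setting of Theorem~\ref{main}, let $\delta_N=O(\eps_N)$. Then
\eqref{claim} holds for some $c$ if and only if
$\pr[H_N>L\eps_N]=O(N^{-1}\log N)$ for some $L$.
\end{corollary}

\begin{proof}
Sufficiency is part~1. For necessity, \eqref{flow} gives
\[
  \sum_k\zeta(k)|x_N^k(t)-x_N^k(0)-m^k(t)|\le aT\quad\text{on }\{\tau>T\}.
\]
Let $N\to\infty$. By part~3, \eqref{L2} and Fatou's lemma,
$\sum_k\zeta(k)|x^k(t)-x^k(0)|\le aT$ for $t\le T$. Since
$\mu\le\eps_N\zeta$ on $\KK_3$, it follows that
$H_N\le2\supt\nm{x_N(t)-x(t)}+aT\eps_N$.
\end{proof}

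\section{Examples}\label{examples}

We first note that the condition in part~2 of Theorem~\ref{main} costs
nothing in the original applications, and then show that it cannot be
dropped.

\subsection{The models of Kretzschmar and Arrigoni}

For both models, the choices made in [BL, Section~5] are $\mu(k)=\nu(k)=k+1$,
$r_\mu=1$ and $r(\zeta)=8$. Thus $r(\zeta)\ge2r_\mu$, and part~2 requires
nothing further of the rates or of the initial state. It gives the error
bound of [BL] with exceptional probability $O(N^{-1})$.

Here the proof is shorter still. A type occupied in a state of $G_N$ has
$\nu(k)^r\le C_1N$, and so $\mu(k)=O(N^{r_\mu/r})$. Whenever $r>2r_\mu$ and
$N$ is large, no such type lies in $\KK_3$. Then $u=0$ before $\tau$, and
only the last sentence of the proof of Lemma~\ref{heavy} is needed.

\subsection{Pure immigration}\label{counter}

Fix integers $1\le s\le r<2s$; the simplest choice is $r=s=1$. Let the only
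transitions be
\[
  X\ \to\ X+e^{(k)}\quad\text{at rate }N\lambda_k,\qquad
  \lambda_k:=4^{-rk}(k+1)^{-6},\quad k\ge0.
\]
Take $x_N(0)=x(0)=e^{(0)}$, and
\[
  \nu(k):=2^k,\qquad\mu(k):=2^{sk},\qquad\zeta(k):=4^{sk}(k+1)^4.
\]
Then $J_*=1$, $A=0$ and $w=0$, and $F$ is the constant $\lambda\in\RR$. The
functions $U_l$, $l\le2r$, and $V_l$, $l\le r$, are finite constants. So
[BL, Assumption~2.1] holds, with $r^{(1)}_{\max}=2r$, $r^{(2)}_{\max}=r$ and
$p(l)=2l$. Also
\[
  \sum_k\lambda_k\zeta(k)\le\sum_k(k+1)^{-2}
  =\sum_k\frac{\mu(k)}{\sqrt{\zeta(k)}}<\infty.
\]
So [BL, Assumption~4.2] holds, with $r_\mu=s$ and with any $r(\zeta)$ between
$1$ and $r$. All moments of the initial state equal~$1$, and $\delta_N=0$.
Every hypothesis of [BL, Theorem~4.7] is therefore satisfied.

The solution of \eqref{mild} is $x(t)=e^{(0)}+t\lambda$, and $X_N^k(1)$ is
Poisson with mean $N\lambda_k$ for $k\ge1$. Given any $c>0$, let $k=k(N)$ be
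the first index with $\mu(k)>2c\sqrt{N\log N}$. Then $k\asymp\log N$ and
$4^{rk}\asymp(N\log N)^{r/s}$, so that
\[
  N\lambda_k\asymp N^{1-r/s}(\log N)^{-6-r/s}\ \to\ 0.
\]
For large $N$, a single immigrant of type $k$ by time~$1$ is enough to make
\[
  \nm{x_N(1)-x(1)}\ge\mu(k)(1-N\lambda_k)/N>c\eps_N.
\]
Consequently,
\[
  \pr\bigl[\nm{x_N(1)-x(1)}>c\eps_N\bigr]\ge1-e^{-N\lambda_k}
  \asymp N^{1-r/s}(\log N)^{-6-r/s}.
\]
Because $r<2s$, this is not $O(N^{-1}\log N)$. Thus \eqref{claim} can fail
for every pair of positive integers with $r(\zeta)<2r_\mu$. For $r=s=1$ the
lower bound is of order $(\log N)^{-7}$, so the bound in part~3 of
Theorem~\ref{main} cannot be replaced by any negative power of $N$.

\end{document}
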